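\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H^3}
\newcommand{\Hm}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\Sm}{\mathcal S}
\newcommand{\Tm}{\mathcal T}
\newcommand{\Zm}{\mathcal Z}

\begin{document}
\title[CMC tori in hyperbolic space]{The Distribution of Constant Mean Curvature Tori in Hyperbolic 3-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A constant mean curvature (CMC) plane of finite type in $\Hy$, with mean curvature $H>1$, is built from a hyperelliptic spectral curve and a Sym point in the punctured unit disc. For every genus $g$ we determine the closure of the set of such data which give tori. It consists of the data for which two harmonic functions on the curve have a non-trivial common zero over the Sym point. For $g\ge2$ the curves which occur form a set which has interior points but is not dense, a behaviour found neither in $S^3$ nor in $\R^3$. We also show that for every $H>1$ and every $g\ge2$ there are infinitely many tori of mean curvature $H$ and spectral genus $g$. For all $H$ outside a countable set, the description of the closure remains valid with $H$ held fixed.
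\end{abstract}

\maketitle

\section{Introduction}

In each three-dimensional space form, the CMC surfaces which can close up to tori are governed by the sinh-Gordon equation. A solution of finite type is encoded by a real hyperelliptic curve, its spectral curve, and a point of a real torus whose dimension is the genus of that curve. The ambient space enters only through the choice of Sym points. These are two points of the unit circle for $S^3$, one point of the circle for $\R^3$, and a point of the punctured unit disc for $\Hy$. In the last case the modulus of the Sym point determines the mean curvature, which for a compact surface must exceed one.

Every CMC torus arises in this way \cite{PS,Hi,Bo1,Bo2}. It is much harder to say which spectral data give tori, because the closing conditions are transcendental. In $\R^3$, tori of every spectral genus $g\ge2$ were found by Ercolani, Kn\"orrer and Trubowitz \cite{EKT} and Jaggy \cite{Ja}, and Carberry \cite{Ca} treated minimal tori in $S^3$. In $\Hy$, Bobenko \cite{Bo1,Bo2} derived the closing conditions, Walter \cite{Wa} constructed tori with spherical curvature lines, and Umehara and Yamada \cite{UY} obtained tori by deforming those of Wente.

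The basic global question is how the tori are distributed among the planes of finite type of a given spectral genus. Carberry and Schmidt showed that the spectral curves of tori in $S^3$ are dense \cite{CS1}. For $\R^3$ they showed that the closure lies in a proper subvariety and contains its points of top dimension \cite{CS2}. To our knowledge the question has remained open for $\Hy$, and we answer it here.

A spectral curve carries a two-dimensional space of harmonic functions, which all vanish over the unit circle and at the non-zero branch points. We prove that spectral data are a limit of data of tori exactly when these functions have a further common zero over the Sym point, where this zero is allowed to merge with one of the trivial ones. For $g\ge2$ the set of curves having such a zero is the closure of a non-empty open set, and it is not dense. We prove moreover that tori exist for every $H>1$ in every spectral genus $g\ge2$. As in \cite{CS1,CS2}, we consider only smooth spectral curves. Our description of the closure also holds for fixed $H$, except possibly for countably many values. We do not know whether exceptional values occur.

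Section~\ref{sec:spectral} recalls the spectral description and defines the relevant sets. In section~\ref{sec:sym} we use the Green function of one half of the curve to show that the common zeros form a manifold. Section~\ref{sec:whitham} uses Whitham deformations to find where the period map on this manifold is a local diffeomorphism, and section~\ref{sec:pinch} produces such points for every Sym point by pinching a handle. The main result, Theorem~\ref{thm:main}, is stated and proved in section~\ref{sec:closure}. Section~\ref{sec:curves} describes its consequences for the space of curves.

\section{Spectral curves of constant mean curvature tori in $\Hy$}\label{sec:spectral}

Let $D$ be the open unit disc and $D^*=D\setminus\{0\}$. Write $P^d_\R$ for the polynomials $p$ of degree at most $d$ with $\lambda^d\,\overline{p(1/\bar\lambda)}=p(\lambda)$. This is a real vector space of dimension $d+1$, and we take it to be zero for $d<0$. For $\eta\in D^*$ put
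\[
\ell_\eta(\lambda)=(\lambda-\eta)(1-\bar\eta\lambda)\in P^2_\R .
\]
An element of $P^d_\R$ which vanishes at $\eta$ lies in $\ell_\eta P^{d-2}_\R$. Let $\Hm^g$ be the set of polynomials
\[
a=\prod_{j=1}^g\frac{\ell_{\eta_j}}{|\eta_j|},\qquad \eta_1,\dots,\eta_g\in D^*\text{ distinct}.
\]
It is a connected real analytic manifold of dimension $2g$, with the $\eta_j$ as local coordinates.

The spectral curve $X_a$ is the compact Riemann surface $y^2=\lambda a(\lambda)$, of genus $g$. Its branch points over $0$ and $\infty$ are denoted by $x_0$ and $x_\infty$. It has the involutions
\[
\sigma(\lambda,y)=(\lambda,-y),\qquad\rho(\lambda,y)=(\bar\lambda^{-1},\bar\lambda^{-g-1}\bar y),
\]
and the fixed set of $\rho$ is the boundary of $X^+=\lambda^{-1}(D)$. We call functions and differentials \emph{odd} if $\sigma$ reverses their sign. An odd meromorphic differential which vanishes at a branch point does so to order at least two.

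Let $\B_a$ be the space of $b\in P^{g+1}_\R$ for which
\[
\Theta_b=\frac{b(\lambda)\,d\lambda}{\lambda y}
\]
has purely imaginary periods. A differential of the second kind with imaginary periods exists uniquely for given principal parts. Hence $b\mapsto b(0)$ is a real linear isomorphism $\B_a\to\C$, and $\B_a$ depends analytically on $a$. We have $\rho^*\Theta_b=-\overline{\Theta_b}$. For $b\ne0$ the differential $\Theta_b$ has double poles at $x_0,x_\infty$ and $2g+2$ zeros.

Let $p_b$ be the odd harmonic function on $X_a\setminus\{x_0,x_\infty\}$ with $dp_b=\Re\Theta_b$. It vanishes on $\partial X^+$ and at the branch points over the roots of $a$. Near $x_0$,
\begin{equation}\label{eq:pole}
p_b=\Re\bigl(-2b(0)/y\bigr)+O(|y|).
\end{equation}

We now recall how these objects give surfaces. For a real solution $\omega$ of $\omega_{z\bar z}+2\sinh2\omega=0$ on $\C$, the form
\[
\alpha_\lambda=\begin{pmatrix}\omega_z/2&\lambda^{-1}e^{\omega}\\ e^{-\omega}&-\omega_z/2\end{pmatrix}dz-\begin{pmatrix}\omega_{\bar z}/2&e^{-\omega}\\ \lambda e^{\omega}&-\omega_{\bar z}/2\end{pmatrix}d\bar z
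\]
is flat for all $\lambda\ne0$. Let $F_\lambda$ solve $dF_\lambda=F_\lambda\alpha_\lambda$ with $F_\lambda(0)=1$, and regard $\Hy$ as $\{AA^*\mid A\in SL_2(\C)\}$. For $\lambda_0\in D^*$, the map $f=F_{\lambda_0}F_{\lambda_0}^*$ is a conformal immersion with metric $|\lambda_0^{-1}-\bar\lambda_0|^2e^{2\omega}|dz|^2$ and mean curvature
\begin{equation}\label{eq:H}
H=\frac{1+|\lambda_0|^2}{1-|\lambda_0|^2}.
\end{equation}
Every CMC torus in $\Hy$ is of this form, with $\omega$ doubly periodic and of finite type \cite{Bo1,Bo2}.

We say that $\omega$ has spectral curve $X_a$ if it has a polynomial Killing field with eigenvalues $\pm y$. This is an $\mathfrak{sl}_2(\C)$-valued polynomial $\xi(z,\lambda)$ in $\lambda$, of degree $g+1$, with $d\xi=[\xi,\alpha_\lambda]$ and $-\det\xi=\lambda a$. We need the following standard facts.

\begin{proposition}[\cite{Bo1,Bo2}; see also \cite{HKS}]\label{prop:standard}
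For $a\in\Hm^g$, the real solutions with spectral curve $X_a$ form a torus of dimension $g$. There is a real linear isomorphism $\tau\mapsto b_\tau$ from $\C$ to $\B_a$ such that $\tau$ is a period of one, and then of each, of these solutions if and only if all periods of $\Theta_{b_\tau}$ lie in $2\pi i\Z$. In that case $F_\lambda(z+\tau)=M_\lambda F_\lambda(z)$ with
\[
M_\lambda=\cosh q\cdot1+\frac{\sinh q}{y}\,\xi(0,\lambda),
\]
where $q$ is the primitive of $\Theta_{b_\tau}$ which is odd modulo $2\pi i$.
\end{proposition}

Let $\Tm^g$ be the set of $(a,\lambda_0)\in\Hm^g\times D^*$ for which $f$ is doubly periodic. Our aim is to find its closure. For $0<|\lambda_0|\le1$ let $x$ denote a point of $X_a$ over $\lambda_0$. We call $(a,\lambda_0)$ a \emph{Sym pair} if one of the following holds.

\smallskip
\noindent{\bf(I)} $|\lambda_0|<1$, $a(\lambda_0)\ne0$, and $p_b(x)=0$ for all $b\in\B_a$.

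\noindent{\bf(II)} $|\lambda_0|<1$, $a(\lambda_0)=0$, and $b(\lambda_0)=0$ for some non-zero $b\in\B_a$.

\noindent{\bf(III)} $|\lambda_0|=1$, and $b(\lambda_0)=0$ for all $b\in\B_a$.

\smallskip
Write $\Sm^g$ for the set of Sym pairs and $\Zm^g$ for those of type (I), and put $\Zm^g_{\lambda_0}=\{a\mid(a,\lambda_0)\in\Zm^g\}$. Rotations of the $\lambda$-plane preserve $\Tm^g$, $\Sm^g$ and $\Zm^g$.

\begin{lemma}\label{lem:closing}
We have $\Tm^g\subseteq\Sm^g$. A pair in $\Zm^g$ lies in $\Tm^g$ if $\B_a$ has a basis whose differentials have integrals in $2\pi i\Z$ over all closed paths and all paths from $\sigma x$ to $x$.
\end{lemma}

\begin{proof}
A period $\tau$ of $f$ is a period of the induced metric, and hence of $\omega$. The isometry $M_{\lambda_0}$ then preserves orientation and fixes the surface pointwise, so $M_{\lambda_0}=\pm1$. Conversely, a period of $\omega$ with $M_{\lambda_0}=\pm1$ is a period of $f$.

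If $a(\lambda_0)\ne0$, then $M_{\lambda_0}=\pm1$ means $q(x)\in\pi i\Z$. Since $\Re q=p_{b_\tau}$ and $2q(x)$ is the integral from $\sigma x$ to $x$ modulo $2\pi i$, both assertions follow in this case. If $a(\lambda_0)=0$, then $\xi(0,\lambda_0)\ne0$ because the root is simple, and $y^{-1}\sinh q$ takes at $x$ a non-zero multiple of the value $b_\tau(\lambda_0)$. So a period of $f$ satisfies $b_\tau(\lambda_0)=0$, and (II) holds.
\end{proof}

\section{The manifold of Sym pairs}\label{sec:sym}

Let $G$ be the Dirichlet Green function of $X^+$, with singularity $-\log|\zeta-\zeta'|$ in a local coordinate. We begin with a topological observation.

\begin{lemma}\label{lem:critical}
Let $v$ be either $p_b$ with $b\ne0$, or $G(\cdot,x)-G(\cdot,\sigma x)$ with $x\in X^+$ not a branch point. Then $dv$ vanishes at some point of $\overline{X^+}$ which is not a branch point.
\end{lemma}

\begin{proof}
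Suppose not. As $v$ is odd, it vanishes at every branch point where it is regular. So $dv$ has no zeros on $\partial X^+$ or on $\{v\neq0\}$. Let $\gamma$ be a boundary circle. Changing the sign of $v$ if necessary, we may assume that $v>0$ on a collar of $\gamma$.

Follow $\gamma$ along the flow of $\nabla v/|\nabla v|^2$. In a local primitive $q$ of $2\partial v$ this flow is a translation at unit speed, so it cannot reach a singularity of $v$ in finite time. Since $v=t$ at time $t$, the flow exists for all $t\ge0$. It yields disjoint simple closed curves $\gamma_t\subseteq\{v=t\}$.

For large $t$ the level set lies near a singularity. If $v=p_b$, it is the line $\Re q=t$ near $x_0$, which contains no closed curve. In the other case it is a single small circle about the positive pole. That pole and the curves $\gamma_t$ then fill a disc which is open and closed in $\overline{X^+}$. Hence $v\ge0$ everywhere, which is impossible for a non-zero odd function.
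\end{proof}

The three kinds of Sym pair can be treated together. Given $(a,\lambda_0)$ and a point $x$ over $\lambda_0$, define a linear functional $\Lambda$ on functions near $x$ as follows.
\begin{itemize}
\item If $x\in X^+$ is not a branch point, $\Lambda$ is evaluation at $x$.
\item If $x$ is a branch point, $\Lambda=\Lambda_\theta$ is the derivative at $x$ in the direction $e^{i\theta}$ of the coordinate $\zeta=\sqrt{\lambda-\lambda_0}$.
\item If $x\in\partial X^+$, $\Lambda$ is the inward normal derivative at $x$.
\end{itemize}
Then $(a,\lambda_0)$ is a Sym pair exactly when $\Lambda p_b=0$ for all $b\in\B_a$, with a suitable $\theta$ in the second case. Indeed, $\Lambda_\theta p_b=\Re(\kappa e^{i\theta}b(\lambda_0))$ for a constant $\kappa\ne0$, and in the third case the tangential derivative of $p_b$ vanishes automatically.

Put
\[
u(x')=\Lambda\bigl(G(x',\cdot)-G(\sigma x',\cdot)\bigr),\qquad\Omega=2\partial u.
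\]
The function $u$ is odd and vanishes on $\partial X^+$ away from its singularities. By reflection, $\Omega$ is therefore an odd meromorphic differential on $X_a$ whose divisor is invariant under $\rho$. It has four simple poles in the first case and two double poles in the other two. So it always has $2g+2$ zeros.

At each branch point $e\in X^+$ choose an odd local coordinate $\zeta_e$.

\begin{lemma}\label{lem:green}
Let $v$ vanish on $\partial X^+$ and be harmonic on $X^+$ except at branch points $e\ne x$, near which $v-\Re(\kappa_e/\zeta_e)$ is bounded. Then
\begin{equation}\label{eq:green}
\Lambda v=\frac12\sum_e\Re\Bigl(\kappa_e\,\frac{\Omega}{d\zeta_e}(e)\Bigr).
\end{equation}
In particular, $\Lambda p_b=0$ for all $b\in\B_a$ if and only if $\Omega$ vanishes at $x_0$.
\end{lemma}

\begin{proof}
Differentiating $G$ in its first argument, the function $\Re(2\kappa_e\partial_{\zeta_e}G(e,\cdot))$ vanishes on the boundary and has the singular part $\Re(\kappa_e/\zeta_e)$. By the maximum principle, $v$ is the sum of these functions. Now apply $\Lambda$ and use $\partial_{\zeta_e}u(e)=2\Lambda\,\partial_{\zeta_e}G(e,\cdot)$. The last assertion follows from \eqref{eq:pole}, since $b(0)$ is arbitrary.
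\end{proof}

The next proof combines a variational formula of Hadamard--Rauch type with a count of zeros.

\begin{theorem}\label{thm:manifold}
\begin{enumerate}
\item[(i)] Each $\Zm^g_{\lambda_0}$ is a real analytic submanifold of $\Hm^g$ of codimension two. The set $\Zm^g$ is a real analytic submanifold of $\Hm^g\times D^*$ of dimension $2g$, on which $\lambda_0$ is a submersion.
\item[(ii)] $\Sm^g$ is the closure of $\Zm^g$ in $\Hm^g\times\overline D$. A pair of type {\rm(II)} is a limit of pairs in $\Zm^g$ with the same $\lambda_0$.
\item[(iii)] $\Sm^g$ is empty for $g\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a Sym pair and a basis $b_1,b_2$ of $\B_a$ depending analytically on $a$. Keep $\lambda_0$ fixed and regard $(\Lambda p_{b_1},\Lambda p_{b_2})$ as a function of the roots $\eta_j\ne\lambda_0$, and also of $\theta$ in case (II). We claim that this function is a submersion at the given point.

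If it is not, there is a non-zero $b\in\B_a$, extended to nearby curves, for which $\Lambda p_b$ is stationary. Move one root $\eta_j\neq\lambda_0$ with velocity $\dot\eta$, and let $\dot p$ be the derivative of $p_b$ at fixed $\lambda$. Let $e$ be the branch point over $\eta_j$ and $\zeta=\sqrt{\lambda-\eta_j}$. Then $\dot p$ is harmonic, vanishes on $\partial X^+$, and has simple poles only at $x_0$ and $e$. Since $\dot\zeta=-\dot\eta/2\zeta$, its coefficient at $e$ is $\kappa_e=-\frac12\dot\eta\,(\Theta_b/d\zeta)(e)$. As $\Omega$ vanishes at $x_0$, formula \eqref{eq:green} gives
\[
\Lambda\dot p=-\frac14\Re\Bigl(\dot\eta\,\frac{\Theta_b}{d\zeta}(e)\,\frac{\Omega}{d\zeta}(e)\Bigr).
\]
Since $\dot\eta\in\C$ is arbitrary, $\Theta_b$ or $\Omega$ vanishes at $e$. In case (II), both $\Lambda_\theta p_b$ and its $\theta$-derivative vanish, so $\Theta_b$ also vanishes at $x$.

By symmetry under $\rho$, each of the $2g$ branch points over the roots of $a$ is a zero of $\Theta_b$ or of $\Omega$, necessarily of order at least two. In addition $\Omega$ vanishes to order at least two at $x_0$ and $x_\infty$. This accounts for $4g+4$ zeros, which is the total number of zeros of $\Theta_b$ and $\Omega$. So all zeros of $\Theta_b$ are branch points, contradicting Lemma~\ref{lem:critical}. The claim is proved, and in case (I) it gives (i).

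For (ii), first let the pair be of type (II), with $\eta_1=\lambda_0$. Set $\eta_1=\lambda_0-t^2e^{2i\theta}$, and let $x_t$ be the point over $\lambda_0$ with $\sqrt{\lambda-\eta_1}=te^{i\theta}$. If instead the pair is of type (III), let $x_t$ be the point near $x$ over $e^{-t}\lambda_0$. In both cases $t^{-1}p_{b_k}(x_t)$ extends analytically to $t=0$, with value a positive multiple of $\Lambda p_{b_k}$. By the claim and the implicit function theorem, these two functions have a common zero near the given parameters for every small $t>0$. These zeros are pairs of type (I).

Conversely, suppose that pairs of type (I) converge to $(a,\lambda_0)$. By \eqref{eq:pole}, $\lambda_0\ne0$. If $\lambda_0$ is a root of $a$ or lies on the circle, dividing by $t$ in the same way shows that the limit is of type (II) or (III). Otherwise it is of type (I).

For (iii), it suffices by (ii) to consider a pair of type (I). Then $\Omega$ has at least four zeros at $x_0$ and $x_\infty$, and a further zero by Lemma~\ref{lem:critical}. Hence $2g+2>4$.
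\end{proof}

We shall also need to know that a single curve cannot carry a continuum of Sym points.

\begin{lemma}\label{lem:noarc}
The functions $p_b$, $b\in\B_a$, do not all vanish on an analytic arc in $X^+$.
\end{lemma}

\begin{proof}
Suppose they do, and let $\rho'$ be the local Schwarz reflection in the arc. Then $\psi=\rho\circ\rho'$ is holomorphic and satisfies $\psi^*\Theta_b=\Theta_b$ for all $b$. It is not the identity, because it maps the arc out of $X^+$.

Take a basis $b_1,b_2$ and put $h=b_2/b_1$. The value $h(x_0)$ is not real and $h(x_\infty)=\overline{h(x_0)}$, so these two values differ. Since $h\circ\psi=h$, the graph of $\psi$ lies in an irreducible algebraic curve in $X_a\times X_a$. On its normalisation, the two projections $\pi,\pi'$ satisfy $\pi^*\Theta_{b_1}=\pi'^*\Theta_{b_1}$ and $h\circ\pi=h\circ\pi'$.

Choose a point $c$ with $\pi(c)=x_0$. Then $\pi'(c)$ is a pole of $\Theta_{b_1}$ at which $h$ has the value $h(x_0)$, so $\pi'(c)=x_0$. Near $x_0$ a primitive $q$ of $\Theta_{b_1}$ is a coordinate with $q(x_0)=\infty$, and $h=\tilde h(q)$ with $\tilde h$ non-constant and holomorphic at infinity. Near $c$ we have $q\circ\pi'=q\circ\pi+\kappa$ for a constant $\kappa$, and hence $\tilde h(q+\kappa)=\tilde h(q)$. This forces $\kappa=0$. So $\pi=\pi'$ and $\psi$ is the identity, a contradiction.
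\end{proof}

\section{Whitham deformations and the period map}\label{sec:whitham}

Let $g\ge2$ and fix $\lambda_0\in D^*$. Let $W$ be the space of homomorphisms $H_1(X_a,\{x,\sigma x\};\Z)\to\R$ whose restriction to $H_1(X_a;\Z)$ is invariant under $\rho_*$. Since $\rho$ reverses the intersection form, both of its eigenspaces in $H_1(X_a;\R)$ have dimension $g$. So $\dim W=g+1$. The space $W$ is defined over $\mathbb Q$ and is locally independent of $a$.

For $a\in\Zm^g_{\lambda_0}$, integration of $\Theta_b/2\pi i$ defines a linear map $\varphi_a:\B_a\to W$. It is injective. Otherwise some $\Theta_b\neq0$ would have an odd primitive of degree two, whereas for $g\geq2$ every function of degree two is invariant under $\sigma$. We obtain a locally defined analytic map
\[
\Phi:\Zm^g_{\lambda_0}\to\operatorname{Gr}(2,W),\qquad a\mapsto\varphi_a(\B_a),
\]
between manifolds of dimension $2g-2$. By Lemma~\ref{lem:closing}, $(a,\lambda_0)\in\Tm^g$ whenever $\Phi(a)$ is a rational plane.

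For any $g\ge0$, call $a\in\Hm^g$ \emph{regular} if, for a basis $b_1,b_2$ of $\B_a$, the equation
\begin{equation}\label{eq:regular}
c_1b_2-c_2b_1=t\,a,\qquad c_1,c_2\in P^{g-1}_\R,\quad t\in\R,
\end{equation}
has only the trivial solution. This is a system of $2g+1$ linear equations in $2g+1$ unknowns. With $b_1(0)=1$ and $b_2(0)=i$, its determinant is a real analytic function $\Delta$ on $\Hm^g$, and $a$ is regular exactly when $\Delta(a)\ne0$.

The computation below uses the Whitham equations of \cite{GS} in the polynomial form given in \cite[Section 4]{CS2}. Recent work on the resulting isoperiodic sets may be found in \cite{HOS}.

\begin{theorem}\label{thm:period}
If $a\in\Zm^g_{\lambda_0}$ is regular, then $\Phi$ is a local diffeomorphism at $a$. Consequently $(a,\lambda_0)$ is a limit of infinitely many elements of $\Tm^g$ with the same $\lambda_0$.
\end{theorem}

\begin{proof}
Let $\dot a\in\ker d\Phi_a$. We may choose variations $\dot b_1,\dot b_2$ of a basis of $\B_a$ so that all integrals of $\Theta_{b_k}$ over $H_1(X_a,\{x,\sigma x\};\Z)$ are stationary. The derivative of $\Theta_{b_k}$ at fixed $\lambda$ is then odd and has no periods, and its poles are at most double and lie at branch points. It is therefore the differential of a function $iC_k/y$ with $C_k\in P^{g+1}_\R$. Written out, this says
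\begin{equation}\label{eq:whitham}
2a\dot b_k-\dot a\,b_k=i\bigl(2\lambda aC_k'-(a+\lambda a')C_k\bigr).
\end{equation}
The integral from $\sigma x$ to $x$ is stationary, so $C_k(\lambda_0)=0$. Thus $C_k=\ell_{\lambda_0}c_k$ with $c_k\in P^{g-1}_\R$.

At a root $\eta$ of $a$, equation \eqref{eq:whitham} reads $\dot a(\eta)b_k(\eta)=i\eta a'(\eta)C_k(\eta)$. Hence $C_1b_2-C_2b_1$ vanishes at every root of $a$. As $\ell_{\lambda_0}$ is prime to $a$, the polynomial $c_1b_2-c_2b_1\in P^{2g}_\R$ is a real multiple of $a$. By regularity $c_1=c_2=0$, and so $\dot a(\eta)b_k(\eta)=0$ for $k=1,2$ and every root $\eta$.

If $b_1$ and $b_2$ had a common root $\eta\in D^*$, then $c_k=b_k/\ell_\eta$ would solve \eqref{eq:regular} with $t=0$. So $\dot a$ vanishes at $\eta_1,\dots,\eta_g$, which means that $\dot a=0$. The last assertion follows from the density of rational planes.
\end{proof}

\section{Pinching a handle at the Sym point}\label{sec:pinch}

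We now construct regular curves with a prescribed Sym point. The logarithmic decay in the next proof is a simple instance of the degeneration of differentials with imaginary periods, studied in general in \cite{GKN}. We derive what we need directly.

\begin{lemma}\label{lem:pinch}
Let $g\ge2$, let $a^0\in\Hm^{g-2}$ be regular and let $\lambda_0\in D^*$. Suppose that $a^0(\lambda_0)\ne0$, that $(a^0,\lambda_0)$ is not a Sym pair, and that no non-zero element of $\B_{a^0}$ vanishes at $\lambda_0$. Then $\Zm^g_{\lambda_0}$ contains regular curves.
\end{lemma}

\begin{proof}
Write $\ell=\ell_{\lambda_0}/|\lambda_0|$. For small $\epsilon>0$ and $(t,\phi)\in[-1,1]\times\R$, put
\[
\delta=\epsilon e^{i\phi},\qquad s_0=t+\tfrac{i\pi}2,\qquad\beta=\lambda_0-\delta\cosh s_0,\qquad L=\log(1/\epsilon),
\]
and let $a\in\Hm^g$ have the roots of $a^0$ together with $\beta\pm\delta$ and their reflections. As $\epsilon\to0$ we have $a\to\ell^2a^0$. Away from $\lambda_0$ and $1/\bar\lambda_0$ we identify $X_a$ with $X_{a^0}$, so that $y\to\ell y^0$. All limits below are uniform in $(t,\phi)$. The proof has four steps.

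\smallskip\noindent{\bf 1. The neck.}
On a fixed small disc about $\lambda_0$ we have $y^2=((\lambda-\beta)^2-\delta^2)\,\tilde y^2$, where $\tilde y$ is holomorphic and converges to a function without zeros. Over this disc, $X_a$ is parametrised by $s\in\C/2\pi i\Z$ through
\[
\lambda=\beta+\delta\cosh s,\qquad y=\tilde y\,\delta\sinh s.
\]
The branch points are $s=0$ and $s=i\pi$, and $s_0$ lies over $\lambda_0$. Here $\Theta_b=h_b(\lambda)\,ds$ with $h_b=b/(\lambda\tilde y)$.

Let $m(b)$ be the mean of $h_b$ over the circle $\Re s=0$. For $b\in\B_a$ it is real, since $2\pi i\,m(b)$ is a period. Expanding $h_b$ about $\beta$ and integrating from $s=0$, we obtain for bounded $b$
\begin{align}
m(b)&=h_b(\beta)+O(\epsilon^2),\label{eq:mean}\\
p_b(s)&=m(b)\Re s+\Re\bigl(h_b'(\beta)\,\delta\sinh s\bigr)+O\bigl(\epsilon^2e^{2|\Re s|}\bigr).\label{eq:neck}
\end{align}

\smallskip\noindent{\bf 2. The limit of $\B_a$.}
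Let $b\in\B_a$ converge to a polynomial $b^*$ along a sequence with $\epsilon\to0$. The function $p_b$ vanishes on $\partial X^+$, and its differential converges away from $0$ and $\lambda_0$. So $p_b$ stays bounded over each small circle $|\lambda-\lambda_0|=\varrho$. There $|\Re s|=L+O(1)$, and \eqref{eq:neck} gives $m(b)=O(1/L)$.

By \eqref{eq:mean}, $b^*(\lambda_0)=0$, so $b^*=\ell b^0$ with $b^0\in P^{g-1}_\R$. The periods of $\Theta_{b^0}$ on $X_{a^0}$ are limits of periods of $\Theta_b$. Hence $b^0\in\B_{a^0}$, and $p_b\to p_{b^0}$ away from $0$ and $\lambda_0$. Comparing dimensions, the plane $\B_a$ converges to $\ell\B_{a^0}$.

Let $x^0\in X_{a^0}$ be the point over $\lambda_0$ at the end $\Re s>0$ of the neck. Evaluating \eqref{eq:neck} over $|\lambda-\lambda_0|=\varrho$ gives $p_b=L\,m(b)+o(1)+O(\varrho)$. Letting $\varrho\to0$, we conclude that
\[
L\,m(b)\to p_{b^0}(x^0).
\]
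The right hand side is a non-zero functional on $\B_{a^0}$, because $(a^0,\lambda_0)$ is not a Sym pair. For small $\epsilon$ we may therefore choose a basis of $\B_a$, continuous in $(t,\phi)$, with
\[
m(b_1)=0,\qquad m(b_2)=1/L,\qquad b_k\to\ell b_k^0,
\]
where $b_1^0,b_2^0$ is a basis of $\B_{a^0}$. Since $b_1^0(\lambda_0)\ne0$, the numbers $h_{b_1}'(\beta)$ converge to some $\kappa\ne0$.

\smallskip\noindent{\bf 3. The common zero.}
By \eqref{eq:neck},
\[
L\,p_{b_2}(s_0)\to t,\qquad\epsilon^{-1}p_{b_1}(s_0)\to\Re(i\kappa e^{i\phi})\cosh t.
\]
Choose an interval of values of $\phi$ at whose ends $\Re(i\kappa e^{i\phi})$ has opposite signs. By the Poincar\'e--Miranda theorem, for every small $\epsilon$ the two functions have a common zero $(t,\phi)$ in the resulting rectangle. As $s_0$ is not a branch point, the corresponding $a$ lies in $\Zm^g_{\lambda_0}$.

\smallskip\noindent{\bf 4. Regularity.}
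Suppose that along a sequence with $\epsilon\to0$ there are solutions of $c_1b_2-c_2b_1=t'a$ as in \eqref{eq:regular}, with $(c_1,c_2,t')$ of unit norm. A subsequence converges to a non-trivial solution of
\begin{equation}\label{eq:limit}
c_1^*b_2^0-c_2^*b_1^0=t^*\ell a^0.
\end{equation}
By \eqref{eq:mean} and $\kappa\ne0$, the polynomial $b_1$ has a root $\beta'=\beta+O(\epsilon^2)$. At this root $a(\beta')=O(\epsilon^2)$, while $h_{b_2}(\beta')=1/L+O(\epsilon^2)$. Hence
\[
c_1(\beta')=t'a(\beta')/b_2(\beta')=O(\epsilon^2L)\to0.
\]
So $c_1^*(\lambda_0)=0$, and then \eqref{eq:limit} gives $c_2^*(\lambda_0)=0$. Dividing \eqref{eq:limit} by $\ell$ produces a non-trivial solution of \eqref{eq:regular} for $a^0$. This contradicts the regularity of $a^0$.
\end{proof}

\begin{corollary}\label{cor:regular}
For every $g\ge0$ the regular curves are open and dense in $\Hm^g$. For every $g\ge2$ and every $\lambda_0\in D^*$, the manifold $\Zm^g_{\lambda_0}$ contains a regular curve.
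\end{corollary}

\begin{proof}
The curve of genus zero is regular. For $g=1$ the $c_k$ in \eqref{eq:regular} are constants, so a non-trivial solution would give $a\in\B_a$. This is excluded by Lemma~\ref{lem:critical}.

Now let $g\geq2$, let $a^0\in\Hm^{g-2}$ be regular, and put $r=|\lambda_0|$. For a basis $b_1,b_2$ of $\B_{a^0}$, the non-constant rational function $h=b_2/b_1$ is real on the unit circle. It is not real on the whole circle $|\lambda|=r$, since two reflections would then give $h(r^2\lambda)=h(\lambda)$. So there is an arc of this circle on which $a^0\ne0$ and $\Im(b_1\bar b_2)\ne0$. Over this arc no non-zero element of $\B_{a^0}$ vanishes, and $(p_{b_1},p_{b_2})$ is a local diffeomorphism, so that its zeros are isolated.

Hence Lemma~\ref{lem:pinch} applies at some point of the arc, and a rotation moves that point to $\lambda_0$. The second assertion follows by induction. In particular $\Delta$ does not vanish identically on the connected manifold $\Hm^g$, which gives the first.
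\end{proof}

\section{The closure of the tori}\label{sec:closure}

For $H>1$, let $\Tm^g_H$, $\Sm^g_H$ and $\Zm^g_H$ be the subsets on which \eqref{eq:H} holds, that is, on which $|\lambda_0|^2=(H-1)/(H+1)$. We can now state and prove the main result.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] For every $g\ge0$, the closure of $\Tm^g$ in $\Hm^g\times\overline D$ is the set $\Sm^g$ of Sym pairs.
\item[(ii)] Let $H>1$. Then $\Tm^g_H$ is empty for $g\le1$. For every $g\ge2$ it is infinite modulo rotations.
\item[(iii)] There is a countable set $E\subset(1,\infty)$ such that, for all $H\notin E$ and all $g$, the closure of $\Tm^g_H$ is $\Sm^g_H$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf(i):} By Lemma~\ref{lem:closing} and Theorem~\ref{thm:manifold}, we may assume that $g\ge2$, and it suffices to approximate the pairs in $\Zm^g$. The projection $\Zm^g\to\Hm^g$ is an analytic map between manifolds of dimension $2g$. If its rank were less than $2g$ on an open set, the constant rank theorem would give an analytic arc in one of its fibres. This is impossible by Lemma~\ref{lem:noarc}. So the projection is a local diffeomorphism on an open dense subset of $\Zm^g$.

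By Corollary~\ref{cor:regular}, the pairs with $a$ regular are therefore dense in $\Zm^g$. By Theorem~\ref{thm:period}, each of them is a limit of elements of $\Tm^g$.

{\bf(ii):} The first statement follows from Lemma~\ref{lem:closing} and Theorem~\ref{thm:manifold}(iii). The second follows from Corollary~\ref{cor:regular} and Theorem~\ref{thm:period}.

{\bf(iii):} Fix $g\ge2$. By the proof of (i), the analytic set $\{\Delta=0\}\subseteq\Zm^g$ has no interior. It is therefore a countable union of connected analytic submanifolds $N_i$ of dimension at most $2g-1$. By Theorem~\ref{thm:manifold}(i), each $\Zm^g_H$ is a hypersurface in $\Zm^g$.

Suppose that $\Delta$ vanishes on a non-empty open subset of $\Zm^g_H$. Then some $N_i$ of dimension $2g-1$ meets $\Zm^g_H$ in a subset of positive measure in $N_i$. By analyticity, $|\lambda_0|$ is constant on this $N_i$, so $N_i$ determines $H$. Thus only countably many $H$ have this property. Let $E$ be the set of these values, for all $g$.

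For $H\notin E$ the regular pairs are dense in $\Zm^g_H$. Theorem~\ref{thm:period} approximates them by tori without changing $\lambda_0$. Likewise, Theorem~\ref{thm:manifold}(ii) approximates pairs of type (II) by pairs of type (I) without changing $\lambda_0$.
\end{proof}

For the values $H\in E$, if there are any, the proof still shows that the tori are dense in every connected component of $\Zm^g_H$ which contains a regular curve. By Corollary~\ref{cor:regular} there is at least one such component.

Each element of $\Tm^g$ gives a $g$-dimensional isospectral family of tori, in which two directions are translations of the domain. Hence we have the following.

\begin{corollary}
For every $H>1$ and every $g\ge2$ there are infinitely many CMC tori in $\Hy$ with mean curvature $H$ and spectral genus $g$, with pairwise different smooth spectral curves. Each belongs to a $(g-2)$-parameter family of tori of the same mean curvature.
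\end{corollary}

The spectral data of a CMC torus in $\R^3$ satisfy (III) \cite[Section 2]{CS2}. So Theorem~\ref{thm:main}(i) also has the following consequence, which needs no genericity assumption.

\begin{corollary}
Every smooth spectral curve of a CMC torus in $\R^3$ is a limit of spectral curves, of the same genus, of CMC tori in $\Hy$ whose mean curvatures tend to infinity.
\end{corollary}

\section{Curves with and without Sym points}\label{sec:curves}

Let $\mathcal C^g$ be the closure in $\Hm^g$ of the set of spectral curves of CMC tori in $\Hy$. Since $\overline D$ is compact, Theorem~\ref{thm:main} identifies $\mathcal C^g$ with the projection of $\Sm^g$. The corresponding set is all of $\Hm^g$ for $S^3$ \cite{CS1} and is nowhere dense for $\R^3$ \cite{CS2}. The hyperbolic case lies strictly between these two.

\begin{theorem}
Let $g\ge2$. Then $\mathcal C^g$ is non-empty and is the closure of its interior. It contains no curve whose roots $\eta_1,\dots,\eta_g$ are all real and positive. In particular, the spectral curves of tori are not dense in $\Hm^g$.
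\end{theorem}

\begin{proof}
The set $\Zm^g$ is non-empty and dense in $\Sm^g$, and its projection to $\Hm^g$ is a local diffeomorphism on an open dense subset. This gives the first statement.

Suppose now that all $\eta_j$ lie in $(0,1)$. Let $b_+,b_-\in\B_a$ satisfy $b_+(0)=i$ and $b_-(0)=1$. By uniqueness, $b_+$ has imaginary coefficients and $b_-$ has real coefficients. Put
\[
J_\pm=\{\lambda\in[-1,1]\mid\pm\lambda a(\lambda)\ge0\}.
\]
The differential $\Theta_{b_\pm}$ is imaginary along $J_\pm$. Each component of $J_\pm$ has an end at a root of $a$ or on the unit circle. Hence $p_{b_\pm}$ vanishes over $J_\pm\setminus\{0\}$.

The domain $D\setminus J_\pm$ is connected, and $y$ has a single-valued branch on it. There $p_{b_\pm}$ is harmonic, with boundary value zero except at $\lambda=0$. In the coordinate $\sqrt\lambda$, the domain is a half-disc near the origin. The leading term of \eqref{eq:pole} vanishes on the diameter of this half-disc, and so has constant sign inside it. By the maximum principle, $p_{b_\pm}$ has no zeros over $D\setminus J_\pm$. By the Hopf lemma, $b_\pm$ is non-zero at each $\eta_j$ and at each point of the unit circle outside $J_\pm$.

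The sets $J_+$ and $J_-$ meet only at $0$ and the $\eta_j$. This excludes Sym pairs of types (I) and (III). Finally, $b_+(\eta_j)$ is imaginary, $b_-(\eta_j)$ is real, and both are non-zero. This excludes type (II).
\end{proof}

We end with a criterion for membership of $\mathcal C^g$ which involves only polynomials. Take the basis of $\B_a$ with $b_1(0)=1$ and $b_2(0)=i$. The rational function
\[
k=\frac{b_1+ib_2}{b_1-ib_2}
\]
maps the unit circle to itself. Its degree $n$ there is the winding number introduced in \cite{CS2}. Put $\varepsilon(\lambda)=\operatorname{sign}(|k(\lambda)|-1)$.

\begin{proposition}
If $\sum_{j=1}^g\varepsilon(\eta_j)\ne n-1$, then $a\in\mathcal C^g$.
\end{proposition}

\begin{proof}
Suppose that $a$ belongs to no Sym pair. Then the zeros of $P=p_{b_1}+ip_{b_2}$ in $X^+$ are exactly the branch points over the $\eta_j$, and they are non-degenerate. Since
\[
2\partial P=\Theta_{b_1+ib_2},\qquad2\bar\partial P=\overline{\Theta_{b_1-ib_2}},
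\]
their indices are the numbers $\varepsilon(\eta_j)$. By \eqref{eq:pole}, $P$ is asymptotic to a non-zero multiple of $1/\bar y$ at $x_0$, so it winds once around that point.

Near $\partial X^+$ the direction of $P$ is that of its normal derivative, which is a non-zero real multiple of $(b_1+ib_2)/y$. The square of this direction is $k$, and $\partial X^+$ covers the unit circle twice. So $P$ winds $n$ times along the boundary. Therefore $n=1+\sum_j\varepsilon(\eta_j)$, contrary to the hypothesis.
\end{proof}

\end{document}
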